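# When do harmonic functions describe a Hardy space?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a non-negative self-adjoint operator with Davies–Gaffney estimates on a doubling space, and let $\mathcal V$ be a linear space of $L$-harmonic or polyharmonic functions. For every $0<p\le1$ we give a necessary and sufficient condition for the Hardy space $H^p_L$ to be generated by the atoms orthogonal to $\mathcal V$. For one positive harmonic function, we remove the weight hypotheses from the theorems of Preisner–Sikora–Yan and Preisner–Sikora, and replace their two-sided Gaussian bound by a strictly weaker condition that is also necessary.

We also prove that the Hardy space of the Laplacian on a doubling manifold is the Coifman–Weiss space if and only if the Poincaré inequality holds, and we describe the Hardy space of a doubling connected sum with any number of summands.

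## 1. Introduction and statement of main results

### 1.1. Background

The atoms of $H^1(\mathbb R^n)$ satisfy one cancellation condition: they are orthogonal to the constants. Hofmann, Lu, Mitrea, Mitrea and Yan [HLMMY] attached a Hardy space $H^1_L$ to every non-negative self-adjoint operator with Davies–Gaffney estimates. Their atoms have the form $L^Mb$, which in general amounts to infinitely many cancellation conditions. We ask when a prescribed list of conditions is enough.

Several sufficient conditions are known. On a doubling manifold with the Poincaré inequality, $H^1_L$ is the Coifman–Weiss space [CW]; this goes back to Russ, see [AMR, Section 8]. Dziubański and Preisner [DP] treated semigroups with two-sided Gaussian bounds. Preisner, Sikora and Yan [PSY, Theorem A] required these bounds only after the Doob transform by a positive harmonic function $h$. They obtained atoms orthogonal to $h$, provided that $h^{-1}$ lies in a Muckenhoupt class $A_{p_0}(h^2\mu)$.

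Preisner and Sikora [PS] simplified the atoms under the assumption $h\in RH_\infty(\mu)$, and asked whether all $L^q$ normalisations of the atoms give the same space. They also treated an example with two harmonic functions, the symmetric manifold $\mathbb R^n\#\mathbb R^n$, $n\ge3$. For divergence form systems on $\mathbb R^n$, Auscher and Egert [AE] relate the identification of adapted Hardy spaces below $p=1$ to Hölder estimates for kernels.

In this paper we determine exactly when such a description holds. The answer is valid in the generality of [HLMMY], for all $0<p\le 1$, and for any number of harmonic functions.

### 1.2. Assumptions and main results

Let $(X,d,\mu)$ be a metric measure space with $\mu(X)=\infty$. Balls are open, and $V(x,r)=\mu(B(x,r))\in(0,\infty)$ satisfies
$$V(x,\lambda r)\le C\lambda^nV(x,r),\qquad \lambda\ge1 .$$
A function is *supported in* $E$ if it vanishes a.e. outside $E$.

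The operator $L$ is non-negative, injective and self-adjoint on $L^2(\mu)$. We always assume that $T_t=e^{-tL}$ satisfies
$$|\langle T_tf_1,f_2\rangle|\le C e^{-d(U_1,U_2)^2/ct}\|f_1\|_2\|f_2\|_2 \tag{DG}$$
for $f_i$ supported in open sets $U_i$. Both (DG) and injectivity follow from the kernel bound
$$0\le T_t(x,y)\le CV(x,\sqrt t)^{-1}e^{-d(x,y)^2/ct}. \tag{UG}$$
This bound is a standing assumption in [PSY, PS]. We use it only where stated.

Put
$$S_Lf(x)=\Big(\iint_{d(x,y)<t}|t^2LT_{t^2}f(y)|^2\frac{d\mu(y)}{V(x,t)}\frac{dt}t\Big)^{1/2},\qquad \mathbb H^p_L=\{f\in L^2:\|S_Lf\|_p<\infty\}.$$
The Hardy space $H^p_L$ is the completion of $\mathbb H^p_L$. Under (UG), $H^1_L$ is continuously embedded in $L^1(\mu)$ and coincides with the space defined by $\sup_t|T_tf|$; see [AMM], [SY] and [PSY, Sections 2 and 8].

**Definition 1.1.** For a ball $B$, let $\mathcal D_m(B)$ be the set of $b\in\operatorname{Dom}(L^m)$ such that $b,Lb,\dots,L^mb$ are supported in $B$. A function $v$, square integrable on balls, is *$m$-harmonic* if $\langle L^mb,v\rangle=0$ for all $B$ and all $b\in\mathcal D_m(B)$. For $m=1$ we say *harmonic*. A function $u\in L^2(B)$ is *harmonic in $B$* if $\langle Lb,u\rangle=0$ for all $b\in\mathcal D_1(B)$.

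**Definition 1.2.** Let $\mathcal V$ be a linear space of functions square integrable on balls. A *$(p,\mathcal V)$-atom* for a ball $B$ is a function $a$ supported in $B$ such that
$$\|a\|_2\le\mu(B)^{1/2-1/p},\qquad \langle a,v\rangle=0\quad(v\in\mathcal V).$$
The space $\mathbb H^p_{at}[\mathcal V]$ consists of the $L^2$-convergent sums $\sum\lambda_ja_j$ of such atoms with $\sum|\lambda_j|^p<\infty$. Its quasi-norm is $\inf(\sum|\lambda_j|^p)^{1/p}$. For $p=1$, the $L^1$-convergent sums form the Banach space $H^1_{at}[\mathcal V]$.

Equality of two spaces will always include equivalence of their quasi-norms.

**Theorem A.** *Let $\mathcal V$ be a linear space of $m$-harmonic functions. Assume that $X$ is connected, or that some element of $\mathcal V$ is non-zero a.e.*

*(i) Let $0<p\le1$. Then $\mathbb H^p_L=\mathbb H^p_{at}[\mathcal V]$ if and only if there are $C,\delta>0$ such that*
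$$\|T_{R^2}f\|_2\le C\Big(\frac rR\Big)^{\delta}\Big(\frac{V(x,r)}{V(x,R)}\Big)^{\frac1p-\frac12}\|f\|_2 \tag{D$_p$}$$
*whenever $r\le R$ and $f\in L^2$ is supported in $B(x,r)$ and orthogonal to $\mathcal V$. The set of $p$ with this property is empty or of the form $(p_*,1]$.*

*(ii) Suppose that (UG) holds and $m=1$. Then $H^1_L=H^1_{at}[\mathcal V]$ is equivalent to $(\mathrm D_1)$. It is also equivalent to the existence of $C,\delta>0$ such that*
$$\inf_{v\in\mathcal V}\|u-v\|_{L^\infty(B(x,r))}\le C\Big(\frac rR\Big)^\delta\|u\|_{L^\infty(B(x,R))} \tag{E}$$
*whenever $r\le R$ and $u$ is bounded and harmonic in $B(x,R)$.*

For $L=-\Delta$ on $\mathbb R^n$ and the polynomials of degree at most $s$, condition $(\mathrm D_p)$ reduces to the classical restriction $p>n/(n+s+1)$.

Next let $h:X\to(0,\infty)$, and write $d\mu_h=h\,d\mu$ and $d\nu=h^2d\mu$. The hypotheses of [PSY], apart from the weight condition, are as follows.

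- **(H1)** $T_th=h$ for all $t>0$.
- **(H2)** The measure $\nu$ is doubling.
- **(H3)** The kernel $\mathcal T_t(x,y)=T_t(x,y)/(h(x)h(y))$ satisfies
$$\frac{C^{-1}e^{-d(x,y)^2/c_1t}}{\nu(B(x,\sqrt t))}\le\mathcal T_t(x,y)\le\frac{Ce^{-d(x,y)^2/c_2t}}{\nu(B(x,\sqrt t))}.$$

Let $a$ be supported in a ball $B$, with $\int ah\,d\mu=0$. It is a *$[\mu,h]$-atom* if $\int|a|^2h^{-1}d\mu\le\mu_h(B)^{-1}$, and an *$(h,q)$-atom* if $\|a\|_q\le\mu(B)^{1/q-1}$. These are the atoms of [PSY] and [PS] respectively. They generate subspaces $H^1_{at}[\mu,h]$ and $H^{1,q}_{at}[h]$ of $L^1(\mu)$.

**Theorem B.** *Assume (UG), (H1) and (H2).*

*(i) We have $h^{-1}\in A_1(\nu)$ and $h\in RH_\infty(\mu)$.*

*(ii) For all $1<q\le\infty$, $H^1_{at}[\mu,h]=H^{1,q}_{at}[h]$. This space equals $H^1_L$ if and only if (E) holds for $\mathcal V=\mathbb Ch$.*

*(iii) If (H3) holds, then $H^1_L=H^1_{at}[\mu,h]$. Moreover, $\mathbb H^p_L=\mathbb H^p_{at}[\mathbb Ch]$ for $n/(n+\delta_0)<p\le1$, where $\delta_0$ is the Hölder exponent in (4.2).*

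Thus the weight hypotheses in [PSY] and [PS] are automatically satisfied, including the one in the $BMO$ duality theorem [PSY, Theorem B]. Part (ii) answers the question from [PS]. Section 6.2 shows that (E) is strictly weaker than (H3), and that (UG) cannot be omitted from part (iii).

When $h\simeq1$, however, (H3) is necessary. For this we need not even assume that a heat kernel exists.

**Theorem C.** *Suppose that $T_t$ preserves positivity and that $C^{-1}\le h\le C$. Then $\mathbb H^1_L=\mathbb H^1_{at}[\mathbb Ch]$ if and only if $T_t$ has a kernel satisfying (H1) and (H3).*

On a complete manifold, two-sided Gaussian bounds are equivalent to doubling together with the scale-invariant $L^2$ Poincaré inequality, and they imply $T_t1=1$ (Grigor'yan, Saloff-Coste; see [SC]). Taking $h=1$ therefore gives the following.

**Corollary 1.3.** *On a complete, connected, non-compact, doubling Riemannian manifold, $\mathbb H^1_{-\Delta}$ equals the Coifman–Weiss space $\mathbb H^1_{at}[\mathbb C1]$ if and only if the scale-invariant $L^2$ Poincaré inequality holds.*

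The last result extends the example of [PS]. It requires no symmetry and includes parabolic manifolds such as $\mathbb R^2\#\mathbb R^2$.

**Theorem D.** *Let $N=N_1\#\cdots\#N_k$ be a connected sum of complete, connected, non-compact manifolds, each doubling and satisfying the Poincaré inequality. Assume that their volume functions $V_i(o_i,r)$ at fixed base points are comparable for $r\ge1$. Then $H^1_{-\Delta}=H^1_{at}[\mathcal V]$ for a $k$-dimensional space $\mathcal V$ of harmonic functions. If $N$ is non-parabolic, $\mathcal V$ is the space of all bounded harmonic functions.*

Section 2 collects the tools. Sections 3, 4 and 5 prove Theorems A, B and C. Section 6 contains examples and the proof of Theorem D.

## 2. Preliminaries

In Sections 2 and 3, $\mathcal V$ is a space of $m$-harmonic functions and $\kappa=1/p-1/2$. We fix an integer $M\ge m$ with $2M>n\kappa$.

### 2.1. Hardy spaces

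An *$L$-atom* for a ball $B$ of radius $r$ is a function $\alpha=L^Mb$, where $b\in\mathcal D_M(B)$ and
$$\|(r^2L)^jb\|_2\le r^{2M}\mu(B)^{-\kappa},\qquad 0\le j\le M.$$

**Theorem 2.1** ([HLMMY, Section 4] for $p=1$; [DL, JY] for $p<1$). *Every $L$-atom satisfies $\|S_L\alpha\|_p\le C$. Every $f\in\mathbb H^p_L$ is an $L^2$-convergent sum $\sum\lambda_j\alpha_j$ of $L$-atoms with $\sum|\lambda_j|^p\le C\|S_Lf\|_p^p$.*

**Lemma 2.2.** *The equality $\mathbb H^p_L=\mathbb H^p_{at}[\mathcal V]$ is equivalent to*
$$\|S_La\|_p\le C\quad\text{for all $(p,\mathcal V)$-atoms }a. \tag{2.1}$$
*If $p=1$ and (UG) holds, it is also equivalent to $H^1_L=H^1_{at}[\mathcal V]$.*

*Proof.* Every $L$-atom is a $(p,\mathcal V)$-atom, so $\mathbb H^p_L\subseteq\mathbb H^p_{at}[\mathcal V]$ continuously. Since $S_L$ is sublinear and bounded on $L^2$, the reverse continuous inclusion is equivalent to (2.1).

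Let $p=1$ and assume (UG). Both $H^1_L$ and $H^1_{at}[\mathcal V]$ are complete and continuously embedded in $L^1$. Hence $H^1_L\subseteq H^1_{at}[\mathcal V]$, with equality under (2.1).

Conversely, assume equality. Given an atom $a$, choose $f_j\in\mathbb H^1_L$ converging to $a$ in $H^1_L$, and hence in $L^1$. The kernel of $t^2LT_{t^2}$ has Gaussian bounds, so $t^2LT_{t^2}f_j\to t^2LT_{t^2}a$ pointwise. Fatou's lemma gives $\|S_La\|_1\le\|a\|_{H^1_L}\le C$. ∎

### 2.2. Finite speed of propagation

Condition (DG) is equivalent to finite propagation speed for $\cos(s\sqrt L)$ [Si, CS]. Multiplying $L$ by a constant affects none of our statements. We may therefore assume that, for open $E$ and $|s|\le t$,
$$f\text{ supported in }E\ \Longrightarrow\ \cos(s\sqrt L)f\text{ supported in }\{y:d(y,E)<t\}. \tag{2.2}$$
We shall also use the formula
$$T_t=(4\pi t)^{-1/2}\int_{\mathbb R}e^{-s^2/4t}\cos(s\sqrt L)\,ds. \tag{2.3}$$

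As in [HLMMY, AMM], we use (2.2) to construct atoms. Fix a real even Schwartz function $\Phi$ whose Fourier transform is supported in $[-1,1]$ and for which $1-\Phi(\xi)=O(\xi^{2M})$ at the origin. Write $\Phi_t=\Phi(t\sqrt L)$.

**Lemma 2.3.** *Let $f\in L^2$ be supported in $B(x,r)$. Then $\Phi_tf$ is supported in $B(x,r+t)$, and $f-\Phi_tf=L^Mb$, where $b\in\mathcal D_M(B(x,r+t))$ and*
$$\|(t^2L)^jb\|_2\le Ct^{2M}\|f\|_2,\qquad0\le j\le M.$$
*In particular, if $f$ is orthogonal to $\mathcal V$, so is $\Phi_tf$.*

*Proof.* Set $\Theta(\xi)=\xi^{-2M}(1-\Phi(\xi))$ and $b=t^{2M}\Theta(t\sqrt L)f$. The functions $\xi^{2j}\Theta$, $0\le j\le M$, are bounded. By the Paley–Wiener theorem, $\Phi$ and $\xi^{2j}\Theta$ for $j<M$ have the form $\int_{-1}^1g(s)\cos(s\xi)\,ds$ with $g\in L^2$. Now apply (2.2). ∎

For a Schwartz function $F$ and an integer $J\ge1$, the spectral theorem gives
$$\|F(t\sqrt L)f\|_2\le C\|(1+t^2L)^{-J}f\|_2\le C\int_0^\infty e^{-s}s^{J-1}\|T_{st^2}f\|_2\,ds. \tag{2.4}$$
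Suppose that (UG) holds and $f$ is supported in $B(x,t)$. Then $\|T_{st^2}f\|_2\le C(1+s^{-n/4})V(x,t)^{-1/2}\|f\|_1$. Taking $J$ large, we obtain
$$\|F(t\sqrt L)f\|_2\le C_FV(x,t)^{-1/2}\|f\|_1. \tag{2.5}$$

### 2.3. Harmonic functions

**Lemma 2.4.** *Under the hypotheses of Theorem A there is $\gamma>0$ such that*
$$V(x,r)\le C(r/R)^\gamma V(x,R),\qquad r\le R. \tag{2.6}$$

*Proof.* Suppose that $E=B(x,2r)$ equals $B(x,3r)$. Then $E$ is at distance at least $r$ from its non-empty complement, so $X$ is disconnected.

By (2.2), multiplication by $1_E$ commutes with $\cos(s\sqrt L)$ for $|s|\le r$. It then commutes for all $s$, because $\cos\ell\theta$ is a polynomial in $\cos\theta$. By (2.3) it commutes with $L$. Thus for $v\in\mathcal V$ and $b\in\operatorname{Dom}(L^m)$,
$$\langle L^mb,1_Ev\rangle=\langle L^m(1_Eb),v\rangle=0 .$$
Injectivity gives $1_Ev=0$. This contradicts both alternatives in Theorem A.

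So there is always a point $y$ with $2r\le d(x,y)<3r$. By doubling,
$$V(x,4r)\ge V(x,r)+V(y,r)\ge(1+c)V(x,r),$$
and (2.6) follows by iteration. ∎

**Lemma 2.5.** *Assume (UG), and suppose that $\|v\|_{L^2(B(x,R))}$ grows at most polynomially in $R$. Then $v$ is harmonic if and only if $T_tv=v$ for all $t>0$.*

*Proof.* Let $f\in L^2$ have bounded support. By (2.2), $\int|\cos(s\sqrt L)f||v|\,d\mu$ grows at most polynomially in $s$. Together with (2.3) and the positivity of the kernel, this justifies the uses of Fubini's theorem below.

We have $f-\cos(s\sqrt L)f=Lb$, where $b=\int_0^s(s-\sigma)\cos(\sigma\sqrt L)f\,d\sigma$ has bounded support. If $v$ is harmonic, then $\langle\cos(s\sqrt L)f,v\rangle=\langle f,v\rangle$, and (2.3) gives $T_tv=v$.

Conversely, if $T_tv=v$ for all $t$ and $b\in\mathcal D_1(B)$, then
$$0=\langle b-T_1b,v\rangle=\int_0^1\langle T_tLb,v\rangle\,dt=\langle Lb,v\rangle.\qquad∎$$

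## 3. Proof of Theorem A

Condition $(\mathrm D_p)$ says that every $(p,\mathcal V)$-atom $a$ for $B(x,r)$ satisfies
$$\|T_{R^2}a\|_2\le C(r/R)^\delta V(x,R)^{-\kappa}$$
for $R\ge r$. For $R<r$ this inequality is trivial. By (2.4) and doubling, $(\mathrm D_p)$ therefore implies
$$\|F(t\sqrt L)a\|_2\le C_F(r/t)^\delta V(x,t)^{-\kappa},\qquad t>0, \tag{3.1}$$
for every Schwartz function $F$.

### 3.1. Sufficiency of $(\mathrm D_p)$

Let $a$ be a $(p,\mathcal V)$-atom for $B(x,r)$, and put $t_k=2^kr$. By (3.1),
$$a=(a-\Phi_ra)+\sum_{k\ge1}(\Phi_{t_k/2}-\Phi_{t_k})a\quad\text{in }L^2 .$$
By Lemma 2.3, the first term is a bounded multiple of an $L$-atom.

Write $\Phi(\xi/2)-\Phi(\xi)=\xi^{2M}\Psi(\xi)$. Then $\Psi$ is an even Schwartz function with Fourier transform supported in $[-1,1]$. The $k$-th term of the series is $L^Mb_k$, where
$$b_k=t_k^{2M}\Psi(t_k\sqrt L)a\in\mathcal D_M(B(x,2t_k)).$$
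By (3.1) with $F=\xi^{2j}\Psi$, this term is $C2^{-k\delta}$ times an $L$-atom. Theorem 2.1 gives (2.1), and Lemma 2.2 applies.

### 3.2. Necessity of $(\mathrm D_p)$

We first show that the normalised sizes of $\Phi_ta$ are summable over dyadic scales. We then improve summability to power decay. The second step is in the spirit of Campanato iteration and of the Datko–Pazy theorem on semigroups.

**Lemma 3.1.** *For $f\in\mathbb H^p_L$, $x\in X$, $r>0$ and $t_k=2^kr$,*
$$\sum_{k\in\mathbb Z}\Big(V(x,t_k)^\kappa\|\Phi_{t_k}f\|_{L^2(B(x,2t_k))}\Big)^p\le C\|S_Lf\|_p^p .$$

*Proof.* Since $p\le1$, Theorem 2.1 reduces the claim to a uniform bound for an $L$-atom $\alpha=L^Mb$. Let $B(y,s)$ be its ball, and put
$$\sigma(t)=V(x,t)^\kappa\|\Phi_t\alpha\|_{L^2(B(x,2t))}.$$
By Lemma 2.3, $\sigma(t)=0$ unless $d(x,y)<s+3t$. Assume this inequality.

If $t\le s$, then $V(y,s)\simeq V(x,s)$, and (2.6) gives
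$$\sigma(t)\le CV(x,t)^\kappa V(y,s)^{-\kappa}\le C(t/s)^{\gamma\kappa}.$$
If $t>s$, then $V(x,t)\le C(t/s)^nV(y,s)$ and $\|\Phi_tL^Mb\|_2\le Ct^{-2M}\|b\|_2$. Hence $\sigma(t)\le C(s/t)^{2M-n\kappa}$. Summing the two geometric series proves the lemma. ∎

**Lemma 3.2.** *Suppose that there are $\Lambda,C,\varepsilon>0$ with the following property. Every $(p,\mathcal V)$-atom $a$ for $B(x,r)$ can be written as $a=\alpha+\frac12a'$, where $a'$ is a $(p,\mathcal V)$-atom for some $B(x,r')$ with $2r\le r'\le\Lambda r$, and*
$$\|T_{R^2}\alpha\|_2\le C(r'/R)^\varepsilon V(x,R)^{-\kappa},\qquad R\ge r'. \tag{3.2}$$
*Then $(\mathrm D_p)$ holds.*

*Proof.* Iterating the hypothesis produces radii $r=r_0<r_1<\cdots$ with $2\le r_j/r_{j-1}\le\Lambda$, and decompositions
$$a=\sum_{j=1}^\ell2^{1-j}\alpha_j+2^{-\ell}a_\ell .$$
Here $a_\ell$ is an atom for $B(x,r_\ell)$, and $\alpha_j$ satisfies (3.2) with $r'=r_j$.

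Choose $0<\delta<\varepsilon$ with $\Lambda^\delta\le2$, so that $2^{-j}\le(r/r_j)^\delta$. Given $R\ge r$, let $\ell$ be the last index with $r_\ell\le R$. Then $r_\ell>R/\Lambda$, so $\|a_\ell\|_2\le CV(x,R)^{-\kappa}$. Therefore
$$V(x,R)^\kappa\|T_{R^2}a\|_2\le C\Big(\frac rR\Big)^\delta\Big(1+\sum_{j=1}^\ell\Big(\frac{r_j}R\Big)^{\varepsilon-\delta}\Big)\le C\Big(\frac rR\Big)^\delta.\qquad∎$$

Now assume (2.1), and let $a$ be a $(p,\mathcal V)$-atom for $B(x,r)$. For $t\ge r$, the function $\Phi_ta$ is supported in $B(x,2t)$ and orthogonal to $\mathcal V$. By Lemma 3.1, for every $K$ one of the scales $t=2^kr$, $0\le k<K$, satisfies
$$V(x,2t)^\kappa\|\Phi_ta\|_2\le CK^{-1/p}.$$
Fix $K$, independently of $a$, so that the right side is at most $1/2$. Then $a'=2\Phi_ta$ is a $(p,\mathcal V)$-atom for $B(x,r')$, where $r'=2t\in[2r,2^Kr]$.

By Lemma 2.3, $\alpha=a-\Phi_ta$ is $C_K$ times an $L$-atom for the same ball. For $R\ge r'$ it follows that
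$$\|T_{R^2}\alpha\|_2\le C(r'/R)^{2M}V(x,r')^{-\kappa}\le C(r'/R)^{2M-n\kappa}V(x,R)^{-\kappa}.$$
Lemma 3.2 yields $(\mathrm D_p)$.

Finally, $(\mathrm D_p)$ implies $(\mathrm D_q)$ for $p\le q\le1$. By doubling it also implies $(\mathrm D_q)$ when $0<n(1/q-1/p)<\delta$. This proves part (i).

### 3.3. The elliptic criterion

Assume (UG) and $m=1$. By Lemma 2.2 and part (i), it remains to prove that $(\mathrm D_1)$ and (E) are equivalent.

Let $u$ be harmonic in $B(x,R)$, and let $f\in L^2$ be supported in $B(x,R/2)$. Lemma 2.3 gives
$$\langle f,u\rangle=\langle\Phi_{R/2}f,u\rangle. \tag{3.3}$$
Together with (2.5), this yields the mean value inequality
$$\|u\|_{L^\infty(B(x,R/2))}\le CV(x,R)^{-1/2}\|u\|_{L^2(B(x,R))}. \tag{3.4}$$

**Proof that $(\mathrm D_1)$ implies (E).** We may assume $r\le R/4$. Let $f$ be supported in $B(x,2r)$ and orthogonal to $\mathcal V$. By (3.1) and (3.3),
$$|\langle f,u\rangle|\le C(r/R)^\delta V(x,r)^{1/2}\|f\|_2\|u\|_\infty .$$
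By duality, $\inf_{v\in\mathcal V}\|u-v\|_{L^2(B(x,2r))}\le C(r/R)^\delta V(x,r)^{1/2}\|u\|_\infty$. Now apply (3.4) to $u-v$ in $B(x,2r)$.

**Proof that (E) implies $(\mathrm D_1)$.** Let $b\in\mathcal D_1(B(x,\rho))$. By (2.5) and (2.6), there is a fixed $A$ such that $\|T_{A\rho^2}b\|_2\le\frac12\|b\|_2$. Since $\|b-T_tb\|_2\le t\|Lb\|_2$, we obtain
$$\|b\|_2\le2A\rho^2\|Lb\|_2. \tag{3.5}$$

Let $a$ be a $(1,\mathcal V)$-atom for $B(x,r)$. Put $r'=\Lambda r$ and $B'=B(x,r')$, where $\Lambda\ge2$ will be fixed below. By (3.5) and the closedness of $L$, the space $L\mathcal D_1(B')$ is closed in $L^2(B')$. Orthogonal projection gives
$$a=Lb+u,\qquad b\in\mathcal D_1(B'),$$
with $u$ supported in $B'$ and harmonic there. Both $a$ and $Lb$ are orthogonal to $\mathcal V$, so $u$ is too. Using $\|a\|_1\le1$, (E) and (3.4), we find
$$\|u\|_2^2=\langle a,u\rangle\le\inf_{v\in\mathcal V}\|u-v\|_{L^\infty(B(x,r))}\le C\Lambda^{-\delta}\mu(B')^{-1/2}\|u\|_2 .$$
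Fix $\Lambda$ with $C\Lambda^{-\delta}\le1/2$. Then $2u$ is a $(1,\mathcal V)$-atom for $B'$.

Moreover $\|Lb\|_2\le\|a\|_2$, so (3.5) gives $\|b\|_1\le C_\Lambda r'^2$. By (2.5) with $F(\xi)=\xi^2e^{-\xi^2}$, the function $\alpha=Lb$ satisfies (3.2) with $\varepsilon=2$. Lemma 3.2 completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

**Proof of (i).** Let $B$ have radius $r$, and put $h_B^*=\operatorname{ess\,sup}_Bh$. By (H1), (UG), the Cauchy–Schwarz inequality and the doubling of $\mu$ and $\nu$, for a.e. $y\in B$,
$$h(y)=T_{r^2}h(y)\le\frac C{\mu(B)}\sum_{j\ge1}e^{-c4^j}\mu(2^jB)^{1/2}\nu(2^jB)^{1/2}\le C\Big(\frac{\nu(B)}{\mu(B)}\Big)^{1/2}.$$
Also $\nu(B)\le h_B^*\mu_h(B)\le(h_B^*)^2\mu(B)$. Hence
$$\nu(B)\simeq h_B^*\,\mu_h(B)\simeq(h_B^*)^2\mu(B). \tag{4.1}$$
Since $\mu_h(B)=\int_Bh^{-1}d\nu$, the first comparison says that $h^{-1}\in A_1(\nu)$. The second says that $h\in RH_\infty(\mu)$.

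**Proof of (ii).** Call $a$ a *special atom* if it is supported in a ball $B$, $\int ah\,d\mu=0$, and $|a|\le h/\mu_h(B)$. A special atom is a $[\mu,h]$-atom. By (4.1), it is also a bounded multiple of an $(h,\infty)$-atom, and every $[\mu,h]$-atom is a bounded multiple of an $(h,2)$-atom.

To identify all the atomic spaces, it therefore suffices to decompose an $(h,q)$-atom $a$, $1<q<\infty$, into special atoms. We use a stopping time argument of Calderón–Zygmund type, as in [CW], with respect to $\nu$.

Let $B$ be the ball of $a$, and put $g=a/h$. Then $g\in L^1(\nu)$ and $\int g\,d\nu=0$. Take Christ's dyadic cubes [Ch]. Each cube $Q$ lies in a ball $B_Q$ and contains a ball of comparable radius. Write $\langle g\rangle_Q$ for the $\nu$-average of $g$ over $Q$.

Let $Q_1,\dots,Q_J$ be the cubes meeting $B$ in a generation whose scale is comparable to the radius of $B$. They lie in a fixed dilate $B'$ of $B$. Starting from these cubes, form a family $\mathcal S$ recursively: the successors of $Q\in\mathcal S$ are the maximal cubes $Q'\subset Q$ with $\langle|g|\rangle_{Q'}>2\langle|g|\rangle_Q$. Let $E_Q$ be $Q$ with its successors removed. The sets $E_Q$ are disjoint, and $\nu(E_Q)\ge\nu(Q)/2$.

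Define
$$g_0=\sum_i\langle g\rangle_{Q_i}1_{Q_i},\qquad g_Q=g1_{E_Q}+\sum_{Q'}\langle g\rangle_{Q'}1_{Q'}-\langle g\rangle_Q1_Q ,$$
where $Q'$ runs over the successors of $Q$. Almost every point belongs to only finitely many cubes of $\mathcal S$, so $g=g_0+\sum_{Q\in\mathcal S}g_Q$ a.e. Each term has $\nu$-integral zero. Maximality and Lebesgue differentiation give $|g_Q|\le C\langle|g|\rangle_Q$. By (4.1),
$$\langle|g|\rangle_Q\,\mu_h(B_Q)\le\frac{h^*_{B_Q}\mu_h(B_Q)}{\nu(Q)}\int_Q|a|\,d\mu\le C\int_Q|a|\,d\mu .$$
Thus $hg_Q$ is a special atom times a coefficient of size at most $C\int_Q|a|\,d\mu$. In the same way, $hg_0$ is a bounded multiple of a special atom for $B'$.

Finally, $\nu(Q)\le2\nu(E_Q)\le2(h^*_{B_Q})^2\mu(E_Q)$, so (4.1) gives $\mu(Q)\le C\mu(E_Q)$. If $\mathcal M$ is the dyadic maximal operator for $\mu$, then
$$\sum_{Q\in\mathcal S}\int_Q|a|\,d\mu\le C\int_{B'}\mathcal Ma\,d\mu\le C_q\,\mu(B')^{1-1/q}\|a\|_q\le C_q .$$
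This is the required decomposition.

By (H1), (H2) and Lemma 2.5, $h$ is harmonic. Since $H^{1,2}_{at}[h]=H^1_{at}[\mathbb Ch]$, the remaining assertion follows from Theorem A(ii).

**Proof of (iii).** The semigroup $\mathcal T_t$ on $L^2(\nu)$ is conservative and has two-sided Gaussian bounds. By [DP, Theorem 5], there is $\delta_0>0$ such that
$$|\mathcal T_t(z,y)-\mathcal T_t(z,x)|\le C\Big(\frac{d(x,y)}{\sqrt t}\Big)^{\delta_0}\frac{e^{-d(z,x)^2/ct}}{\nu(B(z,\sqrt t))},\qquad d(x,y)\le\sqrt t. \tag{4.2}$$
Let $f$ be supported in $B(x,r)$ and orthogonal to $h$, and let $R\ge r$. Then
$$\frac{T_{R^2}f(z)}{h(z)}=\int\big(\mathcal T_{R^2}(z,y)-\mathcal T_{R^2}(z,x)\big)f(y)h(y)\,d\mu(y).$$
Taking the $L^2(\nu)$ norm and using (4.1), we obtain
$$\|T_{R^2}f\|_2\le C\Big(\frac rR\Big)^{\delta_0}\frac{h^*_{B(x,R)}\|f\|_1}{\nu(B(x,R))^{1/2}}\le C\Big(\frac rR\Big)^{\delta_0}\Big(\frac{V(x,r)}{V(x,R)}\Big)^{1/2}\|f\|_2 .$$
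This gives $(\mathrm D_p)$ whenever $n(1/p-1)<\delta_0$. Theorem A and part (ii) finish the proof. ∎

## 5. Proof of Theorem C

Here $\nu\simeq\mu$. Thus (H2) holds, (H3) implies (UG), and sufficiency is contained in Theorem B. Assume from now on that $\mathbb H^1_L=\mathbb H^1_{at}[\mathbb Ch]$.

**Step 1: Decay.** Atomic sums converge in $L^1$ and $h$ is bounded. Hence every element of $\mathbb H^1_L$, and in particular every $L$-atom, is orthogonal to $h$. This means that $h$ is $M$-harmonic. Theorem A gives $(\mathrm D_1)$ for $\mathcal V=\mathbb Ch$.

**Step 2: The kernel and its upper bound.** Let $g\in L^2(\mu)$ and $u=h^{-1}T_{R^2}g$. If $\phi$ is supported in $B=B(x,r)$ and $\int\phi\,d\nu=0$, then $h\phi$ is orthogonal to $h$, and $\int u\bar\phi\,d\nu=\langle g,T_{R^2}(h\phi)\rangle$. So $(\mathrm D_1)$ gives
$$\Big(\frac1{\nu(B)}\int_B|u-\langle u\rangle_B|^2d\nu\Big)^{1/2}\le C\Big(\frac rR\Big)^\delta V(x,R)^{-1/2}\|g\|_2,\qquad r\le R.$$
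Summing differences of averages over dyadic radii shows that $u$ has a continuous version. For $d(x,y)\le R$ it satisfies
$$|u(x)|\le\frac{C\|g\|_2}{V(x,R)^{1/2}},\qquad|u(x)-u(y)|\le C\Big(\frac{d(x,y)}R\Big)^\delta\frac{\|g\|_2}{V(x,R)^{1/2}}.$$

Write $(h^{-1}T_tg)(x)=\langle g,k_{t,x}\rangle$ with $0\le k_{t,x}\in L^2(\mu)$. Then $\mathcal T_t(x,y)=\langle k_{t/2,x},k_{t/2,y}\rangle$ is a continuous kernel for the semigroup $h^{-1}T_th$ on $L^2(\nu)$. It satisfies $\mathcal T_t(x,x)\le C/V(x,\sqrt t)$ and
$$|\mathcal T_t(x,y)-\mathcal T_t(x,x)|\le C\Big(\frac{d(x,y)}{\sqrt t}\Big)^\delta\frac1{V(x,\sqrt t)},\qquad d(x,y)\le\sqrt{t/2}. \tag{5.1}$$
This semigroup inherits (DG). On a doubling space, (DG) and the on-diagonal bound imply the Gaussian upper bound ([Si, Theorem 4], [CS]). We obtain the upper bound in (H3), and hence (UG).

**Step 3: Invariance of $h$.** Let $b\in\mathcal D_1(B(x,r))$ and $t\ge r$. By Lemma 2.3 and (2.5),
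$$|\langle Lb,h\rangle|=|\langle\Phi_tLb,h\rangle|\le CV(x,2t)^{1/2}\|L\Phi_tb\|_2\le Ct^{-2}\|b\|_1 .$$
Letting $t\to\infty$ shows that $h$ is harmonic. Lemma 2.5 gives (H1).

**Step 4: The lower bound near the diagonal.** This step is standard; compare [BCF]. We have $\int\mathcal T_{t/2}(x,y)\,d\nu(y)=1$. By the upper bound, at least half of this mass lies in $B(x,A\sqrt t)$, for a fixed $A$. The Cauchy–Schwarz inequality gives
$$\mathcal T_t(x,x)=\int\mathcal T_{t/2}(x,y)^2d\nu(y)\ge c/V(x,\sqrt t).$$
By (5.1), there is $\eta>0$ such that
$$\mathcal T_t(x,y)\ge c/V(x,\sqrt t),\qquad d(x,y)\le\eta\sqrt t. \tag{5.2}$$

**Step 5: Chains.** We have not assumed that $X$ is geodesic, so we must construct chains before iterating (5.2). Related chain estimates for Dirichlet spaces are due to Murugan [Mu]. Here finite propagation gives a short proof.

Fix $\varepsilon>0$. Let $\mathcal N(\rho)$ be the supremum, over pairs with $d(x,y)<\rho$, of the least number of steps of length less than $\varepsilon$ needed to join $x$ to $y$.

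For such a pair and $\rho\ge\varepsilon$, put $E=B(x,\rho/4)$, $F=B(y,\rho/4)$ and $t=(2\rho/\eta)^2$. Suppose that no chain of $\ell$ steps joins $E$ to $F$. The operator $\cos(s\sqrt L)$ is a polynomial of degree $\ell$ in $\cos(s\sqrt L/\ell)$. Hence (2.2) gives $\langle\cos(s\sqrt L)1_E,1_F\rangle=0$ for $|s|\le\ell\varepsilon$. By (5.2) and (2.3),
$$c\,\|1_E\|_2\|1_F\|_2\le\langle T_t1_E,1_F\rangle\le e^{-\ell^2\varepsilon^2/4t}\|1_E\|_2\|1_F\|_2 .$$
Thus $\ell\le C\rho/\varepsilon$. Consequently
$$\mathcal N(\rho)\le C\rho/\varepsilon+2\mathcal N(\rho/4),\qquad\rho\ge\varepsilon.$$
Since $\mathcal N(\rho)\le1$ for $\rho\le\varepsilon$, iteration gives $\mathcal N(\rho)\le C_1\rho/\varepsilon$ for $\rho\ge\varepsilon$, with $C_1$ independent of $\varepsilon$.

Now let $t>0$ and $d(x,y)>\eta\sqrt t$. For every integer $\ell\ge C_1$ we have a chain $x=x_0,\dots,x_\ell=y$ with steps shorter than $2C_1d(x,y)/\ell$. Choose $\ell\simeq d(x,y)^2/t$ so large that this is at most $\frac\eta3\sqrt{t/\ell}$. Apply the semigroup law, restrict the integrations to the balls $B(x_j,\frac\eta3\sqrt{t/\ell})$, and use (5.2). This gives
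$$\mathcal T_t(x,y)\ge c^\ell/V(x,\sqrt t),$$
which is the lower bound in (H3). ∎

## 6. Applications

### 6.1. Dirichlet Laplacians

Let $\Omega\subsetneq\mathbb R^n$ be an unbounded inner uniform domain, with its inner metric and Lebesgue measure, and let $h$ be its harmonic profile. By Gyrya and Saloff-Coste [GyS], this space is doubling and the Dirichlet heat kernel satisfies (UG) and (H1)–(H3). Theorem B applies without any further information about $h$. In particular, it covers the domain above any Lipschitz graph, whereas the graphs treated in [PSY] are bounded and $C^{1,1}$.

### 6.2. Schrödinger operators

**Example 6.1: (H3) is not necessary for unbounded $h$.** On $\mathbb R$, let
$$L=-\frac{d^2}{dx^2}+\frac2{1+x^2},\qquad h(x)=1+x^2.$$
Then (UG) and (H2) hold, and (H1) follows from Lemma 2.5. The function $\tilde h(x)=h(x)\int_0^xh^{-2}$ is also harmonic. Hence $\tilde h/h$ is a bounded non-constant function invariant under $\mathcal T_t$. Letting $t\to\infty$ in (4.2) would force it to be constant, so (H3) fails.

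To verify (E), let $u$ be a real solution of $Lu=0$ with $|u|\le1$ on $B(x,R)$, and put $\rho=1+|x|$.

If $R\le2\rho$, then $w=u-u(x)h/h(x)$ satisfies $|w|\le C$ on $B(x,R)$. Since $|w|$ is convex and $w(x)=0$, we have $|w|\le Cr/R$ on $B(x,r)$.

If $R>2\rho$, we use that $u/h$ is monotone, because $h^2(u/h)'$ is constant. Its endpoint values give $|u|\le4h/R^2$. So $|u|\le C(s/R)^2$ on $B(x,s)$ for $\rho\le s\le R$. This proves (E) for $r\ge\rho$. For $r<\rho$, apply the first case on $B(x,\rho)$.

Thus $H^1_L=H^1_{at}[\mu,h]$, although (H3) fails.

**Example 6.2: (UG) cannot be omitted from Theorem B(iii).** On $\mathbb R^7$, let $L=-\Delta-6|x|^{-2}$ and $h=|x|^{-2}$. By Hardy's inequality, $L$ is non-negative with form domain $W^{1,2}$. Its Doob transform is the weighted Laplacian for the $A_2$ weight $|x|^{-4}$, and (DG) and (H1)–(H3) hold; see [MS].

The bounded function $u=x_1/|x|$ belongs to $W^{1,2}_{loc}$ and solves $Lu=0$. By Theorem 2.1, every element of $\mathbb H^1_L$ is orthogonal to $u$. The odd function $u1_{B(0,1)}$ is a multiple of a $[\mu,h]$-atom and is not orthogonal to $u$. It therefore does not belong to $\mathbb H^1_L$.

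### 6.3. Manifolds with ends: proof of Theorem D

Outside a compact set, $N$ is the disjoint union of the sets $E_i=N_i\setminus K_i$, with $K_i$ compact. Since the volume functions are comparable, $N$ is doubling, and it satisfies (UG) by [GS, Section 4]. We shall verify (E).

On each $N_i$, harmonic functions satisfy the scale-invariant Harnack inequality, and hence scale-invariant Hölder estimates with some exponent $\beta\in(0,1)$ [SC]. Fix $o\in N$ and smooth functions $\chi_i$ supported in $E_i$ with $1-\chi_i\in C_c^\infty(N_i)$. We regard $\chi_i$ as a function on both $N$ and $N_i$.

**Step 1: Two classical constructions.** These are of the kind used in [LT]. Let $Y$ be $N$ or one of the $N_i$, and let $A\subset Y$ be compact. If $f$ is smooth, supported in $A$, and $\int f=0$, then there is a function $Pf$ on $Y$ with
$$\Delta Pf=f,\qquad\|Pf\|_\infty\le C_A\|f\|_\infty. \tag{6.1}$$

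To see this, exhaust $Y$ by smooth connected relatively compact domains $\Omega_j\supset\overline{\Omega}_0$, where $\Omega_0\supset A$ is also such a domain. Solve the Neumann problem $\Delta w_j=f$ on $\Omega_j$, with $\int_{\Omega_0}w_j=0$. The energy identity and the Poincaré inequality on $\Omega_0$ give $\|w_j\|_{L^2(\Omega_0)}\le C\|f\|_\infty$. Interior estimates then bound $w_j$ on $A$, and the maximum principle extends this bound to $\Omega_j$. A subsequential limit gives $Pf$.

Next fix $0\le\phi_i\in C_c^\infty(N_i)$ with integral one. There is a function $g_i\ge0$ on $N_i$ with $\Delta g_i=\phi_i$. Indeed, solve $-\Delta w_j=\phi_i$ on $\Omega_j$ with zero boundary values. The non-negative function $\max w_j-w_j$ vanishes somewhere on $\operatorname{supp}\phi_i$. By the local Harnack inequality these functions are locally uniformly bounded, and we take a subsequential limit. If $N_i$ is non-parabolic, the $w_j$ increase to a bounded Green potential, so $g_i$ is bounded.

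Let $\mathcal V$ be the space of harmonic functions $v$ on $N$ for which there are constants $F_i$ such that $v-F_ig_i$ is bounded on $E_i$ for every $i$.

**Step 2: The dimension of $\mathcal V$.** The manifolds $N,N_1,\dots,N_k$ are all parabolic if $\int^\infty r\,dr/V(o,r)$ diverges [G]. Otherwise they are all non-parabolic, by (UG).

In the non-parabolic case, $\mathcal V$ consists of the bounded harmonic functions. Let $G$ and $G_i$ be the Green operators. By (UG), Green potentials of test functions vanish at infinity. For $v\in\mathcal V$, the function $\chi_iv+G_i\Delta(\chi_iv)$ is bounded and harmonic on $N_i$, hence constant. So $v$ has a limit at infinity in each $E_i$. These limits determine $v$, by the maximum principle. The functions $\chi_i+G\Delta\chi_i$ show that the limits can be prescribed freely. Thus $\dim\mathcal V=k$.

In the parabolic case, bounded subharmonic functions are constant. Hence each $g_i$ is unbounded, and the linear map $v\mapsto(F_i)$ is well defined, with the constants as its kernel. The same property and (6.1) show that a test function on $N$ is the Laplacian of a bounded function exactly when its integral vanishes. Since $\int\Delta(\sum F_i\chi_ig_i)=\sum F_i$, the range of the map is $\{\sum F_i=0\}$. Again $\dim\mathcal V=k$.

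**Step 3: Balls centred at $o$.** Let $u$ be real and harmonic in $B(o,R)$, with $|u|\le1$. We claim that
$$\inf_{v\in\mathcal V}\|u-v\|_{L^\infty(B(o,s))}\le C(s/R)^\beta,\qquad1\le s\le R. \tag{6.2}$$
We may assume that $R$ is large and $s\le R/8$.

The functions $f_i=\Delta(\chi_iu)$ are uniformly bounded and supported in a fixed compact set. Put $F_i=\int f_i$, and define on $N_i$
$$e_i=\chi_iu-F_ig_i-P(f_i-F_i\phi_i).$$
This function is harmonic in $B_{N_i}(o_i,R/2)$, and $|e_i(o_i)|\le C$. Since $g_i\ge0$, either $e_i\le C$ or $e_i\ge-C$ throughout that ball. Harnack's inequality therefore gives $|e_i|\le C$ on $B_{N_i}(o_i,R/4)$.

Put $z=\sum_i\chi_i(e_i-e_i(o_i))$. The Hölder estimate gives $|z|\le C(s/R)^\beta$ on $B(o,s)$. The function $f=\Delta z$ is supported in a fixed compact set, and $\|f\|_\infty\le CR^{-\beta}$. Moreover $\int f=0$, because each $e_i$ is harmonic and $1-\chi_i$ has compact support in $N_i$.

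Thus $v=u-z+Pf$ is harmonic in $B(o,R/8)$. On $E_i$, outside a fixed compact set, it equals
$$e_i(o_i)+F_ig_i+P(f_i-F_i\phi_i)+Pf .$$
This formula extends $v$ to an element of $\mathcal V$. Since $|u-v|\le|z|+|Pf|$, we obtain (6.2).

**Step 4: Arbitrary balls.** Let $u$ be harmonic in $B(x,R)$ with $|u|\le1$, and put $\rho=1+d(x,o)$. We may assume that $u$ is real and $r\le R/16$.

If $R\le4\rho$, then (E) holds with a constant function $v$. For large $\rho$, this is the Hölder estimate on some $N_i$, since $B(x,R/8)\subset E_i$. For bounded $\rho$, it is local elliptic regularity.

If $R>4\rho$, put $s=\max(r,\rho)$. Then
$$B(x,s)\subset B(o,2s)\subset B(o,R/2)\subset B(x,R).$$
By (6.2), some $v\in\mathcal V$ satisfies $|u-v|\le C(s/R)^\beta$ on $B(x,s)$. This proves (E) if $r\ge\rho$. If $r<\rho$, apply the previous case to $u-v$ in $B(x,\rho)$.

Theorem A(ii) now gives $H^1_{-\Delta}=H^1_{at}[\mathcal V]$. ∎

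## References

[AE] P. Auscher, M. Egert, *Boundary Value Problems and Hardy Spaces for Elliptic Systems with Block Structure*, Birkhäuser, 2023.

[AMM] P. Auscher, A. McIntosh, A. Morris, Calderón reproducing formulas and applications to Hardy spaces, *Rev. Mat. Iberoam.* 31 (2015).

[AMR] P. Auscher, A. McIntosh, E. Russ, Hardy spaces of differential forms on Riemannian manifolds, *J. Geom. Anal.* 18 (2008).

[BCF] F. Bernicot, T. Coulhon, D. Frey, Gaussian heat kernel bounds through elliptic Moser iteration, *J. Math. Pures Appl.* 106 (2016).

[Ch] M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, *Colloq. Math.* 60/61 (1990).

[CW] R. Coifman, G. Weiss, Extensions of Hardy spaces and their use in analysis, *Bull. Amer. Math. Soc.* 83 (1977).

[CS] T. Coulhon, A. Sikora, Gaussian heat kernel upper bounds via the Phragmén–Lindelöf theorem, *Proc. London Math. Soc.* 96 (2008).

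[DL] X. T. Duong, J. Li, Hardy spaces associated to operators satisfying Davies–Gaffney estimates and bounded holomorphic functional calculus, *J. Funct. Anal.* 264 (2013).

[DP] J. Dziubański, M. Preisner, Hardy spaces for semigroups with Gaussian bounds, *Ann. Mat. Pura Appl.* 197 (2018); arXiv:1606.01064.

[G] A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, *Bull. Amer. Math. Soc.* 36 (1999).

[GS] A. Grigor'yan, L. Saloff-Coste, Surgery of the Faber–Krahn inequality and applications to heat kernel bounds, *Nonlinear Anal.* 131 (2016).

[GyS] P. Gyrya, L. Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains, *Astérisque* 336 (2011).

[HLMMY] S. Hofmann, G. Lu, D. Mitrea, M. Mitrea, L. Yan, Hardy spaces associated to non-negative self-adjoint operators satisfying Davies–Gaffney estimates, *Mem. Amer. Math. Soc.* 214 (2011).

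[JY] R. Jiang, D. Yang, Orlicz–Hardy spaces associated with operators satisfying Davies–Gaffney estimates, *Commun. Contemp. Math.* 13 (2011).

[LT] P. Li, L.-F. Tam, Harmonic functions and the structure of complete manifolds, *J. Differential Geom.* 35 (1992).

[MS] P. Milman, Yu. Semenov, Global heat kernel bounds via desingularizing weights, *J. Funct. Anal.* 212 (2004).

[Mu] M. Murugan, On the length of chains in a metric space, *J. Funct. Anal.* 279 (2020).

[PS] M. Preisner, A. Sikora, Hardy spaces meet harmonic weights revisited, arXiv:2212.00547.

[PSY] M. Preisner, A. Sikora, L. Yan, Hardy spaces meet harmonic weights, *Trans. Amer. Math. Soc.* 375 (2022), 6417–6451; arXiv:1912.00734.

[SC] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities*, Cambridge University Press, 2002.

[Si] A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation, *Math. Z.* 247 (2004).

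[SY] L. Song, L. Yan, Maximal function characterizations for Hardy spaces associated with nonnegative self-adjoint operators on spaces of homogeneous type, *J. Evol. Equ.* 18 (2018).
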